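\documentclass[leqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=2.6cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\PP}{\mathbb P}\newcommand{\QQ}{\mathbb Q}\newcommand{\ZZ}{\mathbb Z}
\newcommand{\cA}{\mathcal A}\newcommand{\cF}{\mathcal F}\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}\newcommand{\cL}{\mathcal L}\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}\newcommand{\cP}{\mathcal P}
\renewcommand{\Im}{\operatorname{Im}}\renewcommand{\Re}{\operatorname{Re}}
\DeclareMathOperator{\arccot}{arccot}\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\Hom}{Hom}\DeclareMathOperator{\Sym}{Sym}

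\title[Positivity and vanishing for Bridgeland stability]{Nakai--Moishezon criteria and Kodaira vanishing for Bridgeland stability conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Solvability of the supercritical deformed Hermitian Yang--Mills equation is decided by Nakai--Moishezon type inequalities over all subvarieties. We compare these inequalities with Bridgeland stability at a single, fixed stability condition, in every dimension and rank. For the stability conditions of Chunyi Li, we show that every semistable sheaf of supercritical phase satisfies the inequalities on all subvarieties of its projectivisation. Conversely, we prove a Kawamata--Viehweg type theorem: after a twist by the determinant of the normal bundle, a line bundle satisfying the inequalities has no Harder--Narasimhan factor of smaller phase. Neither statement involves a limit or an error term. As applications we obtain Finsler subsolutions on semistable bundles, a theorem on their symmetric powers, an explicit bound for the distance between the analytic and categorical thresholds, and a formula recovering J-semistability from any one stability condition.
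\end{abstract}

\section{Introduction}

\noindent Let $X\subset\PP^N$ be a complex projective manifold of dimension $n$, with hyperplane class $H$ and a K\"ahler form $\chi\in H$. Fix moreover a line bundle $L$ and a number $z=b+ia$ with $a>0$. The deformed Hermitian Yang--Mills (dHYM) equation asks for a form $\Psi\in c_1(L)$ with
\begin{equation}\label{dHYM}
Q(\Psi):=\sum_{j=1}^n\arccot\lambda_j=\Theta,
\end{equation}
where the $\lambda_j$ are the eigenvalues of $\Psi-b\chi$ with respect to $a\chi$. It is \emph{supercritical} if $\Theta\in(0,\pi)$, which we assume throughout. By work of Gao Chen \cite{Chen} and Chu--Lee--Takahashi \cite{CLT}, it is then solvable precisely when
\begin{equation}\label{NM}
I(L;V):=\Im\left(e^{i\Theta}(L-zH)^{\dim V}\cdot V\right)
\end{equation}
vanishes for $V=X$ and is positive for every proper subvariety $V$.

Khalid and Sj\"ostr\"om Dyrefelt \cite{KSD} studied the subvarieties that violate criteria of this type. Under positivity hypotheses they showed that there are finitely many, and that they cut out locally finite wall-chamber decompositions resembling those of Bridgeland \cite{Bri}. For the J-equation, finiteness results without such hypotheses have since been obtained in \cite{JLiu,SSD,FM}.

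Behind this resemblance lies the expectation of Collins--Yau \cite{CY} that \eqref{dHYM} is governed by Bridgeland stability. On surfaces, the two notions differ at a fixed stability condition \cite{CS}, but they agree, up to boundary cases, in the large scaling limit of Stoppa \cite{Sto}, by work of Fan \cite{Fan} and M\"akel\"a \cite{Mak}. In higher rank, the correspondence of Dervan--McCarthy--Sektnan \cite{DMS} concerns the large volume limit. Away from that limit both subsheaves and subvarieties may destabilise. Keller--Scarpa \cite{KS} treat these by two separate conditions, called stability and positivity, and their coexistence is singled out in \cite[Remark 1.4]{KSD} as the main difficulty in higher rank.

Chunyi Li \cite{Li} has now constructed stability conditions on all projective manifolds. It therefore makes sense to ask the following, in any dimension and \emph{without passing to a limit}.
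\begin{enumerate}
\item Does Bridgeland semistability, a condition on subobjects, control destabilising subvarieties in arbitrary rank?
\item Do the inequalities on subvarieties control all destabilising objects of the derived category?
\item How far apart are the thresholds that the two conditions define?
\end{enumerate}

\subsection{Statement of main results}
For $z\in\QQ(i)$ with $\Im z>0$, let $\sigma_z$ be Li's stability condition on $\PP^N$. Its central charge is a positive multiple of $-\int e^{-zH}\ch$, and points have phase $1$. For $F\in D^b(X)$ we write $\phi^+_z(F)$ and $\phi^-_z(F)$ for the largest and smallest Harder--Narasimhan (HN) phases of its direct image on $\PP^N$. These are the HN phases for Li's stability condition on $X$ whenever the latter is defined. We always put
\[
\theta:=1-\Theta/\pi\in(0,1),\qquad \cN:=\det N_{X/\PP^N}=K_X\otimes\cO(N+1).
\]

A coherent sheaf $\cF$ on $X$ is called \emph{$\Theta$-nef at $z$} if $I(\cO(1);V)\geq0$ for every subvariety $V$ of the scheme $\PP(\cF)$ of rank one quotients. For a line bundle this is the closed form of the criterion \eqref{NM}. We denote by $\cH^0$ the zeroth cohomology sheaf of a complex.

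\begin{theorem}\label{main}
Let $z\in\QQ(i)$ with $\Im z>0$, and let $\Theta\in(0,\pi)$.
\begin{enumerate}
\item \emph{\textbf{(Positivity)}} If $F\in D^b(X)$ satisfies $\phi_z^-(F)\geq\theta$, then $\cH^0(F)$ is $\Theta$-nef at $z$. In particular, every $\sigma_z$-semistable sheaf of phase $\theta$, of any rank, is $\Theta$-nef at $z$.
\item \emph{\textbf{(Vanishing)}} If a line bundle $L$ is $\Theta$-nef at $z$, then
\[
\phi_z^-(L\otimes\cN)\geq\theta.
\]
Equivalently, $\Hom_{\PP^N}(L\otimes\cN,T)=0$ for every $\sigma_z$-semistable $T$ of phase less than $\theta$.
\end{enumerate}
\end{theorem}

\noindent Part (2) holds more generally for direct images and $\QQ$-divisors, see Theorem \ref{general}. In that form it extends the Kawamata--Viehweg theorem, which is an ingredient of the proof.

\begin{remark}
For $X=\PP^N$ the bundle $\cN$ is trivial, and the two parts are exact converses for line bundles. In general a twist is necessary. Let $X$ be a smooth plane curve of degree $e\geq2$, and take $z=ia$ and $\Theta=\pi/2$. Every $L$ of degree $0$ is $\Theta$-nef, but its central charge is proportional to $e^2/2+iae$, so that $\phi_z^-(L)<1/2$.
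\end{remark}

For vector bundles we obtain an existence result for metrics, together with an analogue of the Griffiths vanishing theorem.

\begin{theorem}\label{bundles}
Let $E$ be a vector bundle of rank $r$ on $X$.
\begin{enumerate}
\item \emph{\textbf{(Finsler subsolutions)}} If $\phi_z^-(E)>\theta$, then $\cO_{\PP(E)}(1)$ has a smooth Hermitian metric whose curvature $\Psi$ is positive along the fibres, and whose horizontal part satisfies $Q(\Psi_{\mathrm{hor}})<\Theta$ everywhere.
\item \emph{\textbf{(Symmetric powers)}} The bundle $E$ is $\Theta$-nef at $z$ if and only if
\[
\phi^-_{(k+r)z}\left(\Sym^kE\otimes\det E\otimes\cN\right)\geq\theta\qquad\text{for all }k\geq0.
\]
In particular these inequalities hold if $E$ is $\sigma_z$-semistable of phase $\theta$.
\end{enumerate}
\end{theorem}

\begin{remark}
We do not construct Hermitian solutions of the dHYM system in higher rank, and our arguments do not treat $\Theta\geq\pi$.
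\end{remark}

\subsection{Thresholds and the J-equation}
For a fixed line bundle and angle, the inequalities \eqref{NM} cut out a region of the $z$-plane, and the condition $\phi_z^-\geq\theta$ cuts out another. They differ by at most a horizontal translation whose size depends only on the embedding.

\begin{corollary}\label{walls}
Suppose that $X$ is defined as a scheme by equations of degree at most $\delta$, and put $c_0=(N-n)\delta$. For every line bundle $L$ and all $z,\Theta$ as above:
\begin{enumerate}
\item $\phi^-_z(L)\geq\theta\ \Longrightarrow\ L\text{ is $\Theta$-nef at }z\ \Longrightarrow\ \phi^-_{z-c_0}(L)\geq\theta$.
\item If \eqref{dHYM} is solvable, then $\phi_z^+(L)\leq\theta\leq\phi_z^-(L\otimes\cN)$.
\end{enumerate}
\end{corollary}

Since the twist in Theorem \ref{main} is uniform, we may keep the stability condition fixed and let $L$ grow. This leads to Donaldson's J-equation. For $L$ ample, write as in \cite{KSD}
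\[
\mu(V):=(\dim V)\frac{L^{\dim V-1}\cdot H\cdot V}{L^{\dim V}\cdot V},
\]
and let $\mu^{\max}$ be the supremum of $\mu(V)$ over all positive dimensional $V\subseteq X$. The triple $(X,L,H)$ is J-semistable if $\mu^{\max}=\mu(X)$.

\begin{theorem}\label{J}
Fix $z=b+ia$ and an ample line bundle $L$. Let $\pi\phi_z(L^k)$ be the principal argument of the central charge of $L^k$. Then as $k\to\infty$,
\[
\phi_z(L^k)-\phi^-_z(L^k)=\frac{a}{\pi k}\left(\mu^{\max}-\mu(X)\right)+O(k^{-2}).
\]
Thus $(X,L,H)$ is J-semistable if and only if the left side is $O(k^{-2})$. Otherwise $L^k$ is $\sigma_z$-unstable for all large $k$.
\end{theorem}

Both parts of Theorem \ref{main} are proved on a power of an elliptic curve, by induction on the number of factors. We decrease the area of the last factor to zero, and compensate by elementary modifications along one fibre. Each time the object becomes unstable it splits into pieces of smaller rank, so the process ends, with an error bounded by an absolute constant. Pulling back by isogenies then removes the error. The modifications are in the spirit of Langton \cite{Lan}, and the use of isogenies goes back to Bayer--Macr\`i--Stellari \cite{BMS}. The framework is that of Abramovich--Polishchuk \cite{AP} and Yucheng Liu \cite{YLiu}.

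\section{Background on stability conditions}\label{background}

\subsection{Stability conditions on $C^n$ and $\PP^N$}
Fix an elliptic curve $C$, and let $D_1,\dots,D_n$ be the fibre classes of the projections of $C^n$. From here until Section \ref{applications}, $n$ denotes the number of factors. We write $\cP_z(>\theta)$ for the objects whose HN phases all exceed $\theta$, and similarly for other intervals. We use the following results.

\begin{itemize}
\item[(S1)] For $z\in\QQ(i)$ with $\Im z>0$, there is a stability condition on $C^n$ with central charge $Z_z=-\int e^{-z\sum D_j}\ch$, for which points are stable of phase $1$. Every numerical stability condition on $C^n$ is determined by its central charge and the phase of points. See \cite[Theorems 5.1, 5.2]{Li}, which rest on \cite{YLiu,FLZ,LMPSZ}.
\item[(S2)] For each such $z$ there are $\tilde z\in\ZZ[i]$ and a finite map $\pi:C^N\to\PP^N$ with $\pi^*(zH)\equiv\tilde z\sum D_j$, such that $F\in\cP_z(\phi)$ if and only if $\pi^*F\in\cP_{\tilde z}(\phi)$. Here $\pi$ is Li's quotient map composed with multiplication by an integer. The $\sigma_z$ depend continuously on $z$, and $\phi_z^\pm(F(1))=\phi^\pm_{z-1}(F)$. See \cite[Sections 5, 6]{Li} and \cite{LLL}. They are invariant under the connected group $\mathrm{PGL}_{N+1}$ by \cite[Theorem 3.5.1]{Pol}.
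\end{itemize}

\noindent Mapping the top cohomology sheaf of a complex to a point shows that objects of $\cP_z(>0)$ lie in degrees $\leq0$. Consequently objects of $\cP_z(>1)$ have $\cH^0=0$, and all sheaves lie in $\cP_z(\leq1)$.

\subsection{Products with a curve}\label{product}
Write $C^n=S\times C$, with projection $p$ to $S=C^{n-1}$ and last fibre class $D=D_n$. Fix $z\in\ZZ[i]$ with $\Im z>0$, and suppose that $\cot\Theta\in\QQ$. On $S$ put $Z^\theta=e^{-i\pi\theta}Z_z$. Its real and imaginary parts take discrete values, so the heart $\cA=\cP_z(\theta,\theta+1]\subset D^b(S)$ is Noetherian.

We recall the following from \cite[Sections 2, 3, 5]{AP}. There is a bounded t-structure on $D^b(S\times C)$ in which $F$ lies in degrees $\leq0$ (resp.\ $\geq0$) exactly when $p_*(F\otimes\cO_C(l))$ does so with respect to $\cA$, for $l\gg0$. It does not depend on the ample bundle $\cO_C(1)$, and its heart $\cA_C$ is Noetherian. The functor $p^*$ and tensor products with line bundles from $C$ are exact. For $B\in\cA_C$, the derived fibre $B_c$ lies in $\cP_z(>\theta)$ for all $c\in C$, and in $\cA$ for all but finitely many $c$. Moreover $p_*B\in\cP_z(\theta-1,\theta+1]$.

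In particular, objects of $\cA_C$ lie in degrees $\leq0$ as complexes of sheaves, and $\cH^0$ is right exact on $\cA_C$. For $B\in\cA_C$ and $\Im w\geq0$ define
\[
\rho(B)=Z^\theta(B_c),\qquad r(B)=\Im\rho(B)\geq0,\qquad d_w(B)=\Im\left(Z^\theta(p_*B)-w\rho(B)\right),
\]
\[
\nu_w(B)=\inf\left\{d_w(T)/r(T)\ :\ T\text{ a quotient of $B$ in $\cA_C$},\ r(T)>0\right\}.
\]
The infimum of the empty set is $+\infty$. We call $r$ the \emph{rank}; it takes discrete values. If $r(B)=0$ then $d_w(B)\geq0$. Note also that $\rho(B)=0$ if and only if $B$ is supported on finitely many fibres.

Since $\cA_C$ is Noetherian and the invariants are discrete, HN filtrations exist for the slope $-\Re\rho/r$. They also exist for $d_w/r$ when $w\in\QQ(i)$ and $\Im w>0$, and then $\nu_w$ is the smallest HN slope. Objects of rank zero are given slope $+\infty$.

Liu's theorem \cite[Theorem 3.3]{YLiu} states that the tilt of $\cA_C$ at the torsion class $\{\nu_z>0\}$ is the heart of a stability condition with central charge $Z^\theta(p_*B)-z\rho(B)$. (The integer $\Re z$ is absorbed by a twist.) This central charge is $e^{-i\pi\theta}Z_z$. Its image is discrete, so the support property with respect to that image is automatic. By the uniqueness in (S1), the tilt is therefore $\cP_z(\theta,\theta+1]$. Hence on $S\times C$,
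\begin{equation}\label{tilt}
F\in\cP_z(>\theta)\iff F\text{ lies in degrees $\leq0$ for $\cA_C$, and }\nu_z\left(H^0_{\cA_C}F\right)>0.
\end{equation}

Let $[m]$ denote multiplication by $m$ on the last factor, and write $B(ec)=B\otimes\cO_C(ec)$.

\begin{lemma}\label{slopes}
Let $B,B'\in\cA_C$.
\begin{enumerate}
\item We have $\nu_w(B(c))=\nu_{w-1}(B)=\nu_w(B)+1$. If $B\to B'$ has cokernel supported on finitely many fibres, then $\nu_w(B')\geq\nu_w(B)$.
\item If $w\in\QQ(i)$ and $\Im w>0$, then $\nu_{m^2w}([m]^*B)=m^2\nu_w(B)$.
\item Let $\alpha\in(0,\pi)$. If $\arg\rho(T)\geq\alpha$ for all quotients $T$ of $B$ with $\rho(T)\neq0$, then $B_c\in\cP_z(\geq\theta+\alpha/\pi)$ for very general $c$.
\item If $p_*B\in\cA$, then $\nu_0(B)\geq0$. If $\nu_0(B)>0$, then $p_*B\in\cP_z(\geq\theta)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The first formula is immediate. If $T'$ is a quotient of $B'$, the image $T$ of $B$ in $T'$ has $r(T)=r(T')$ and $d_w(T)\leq d_w(T')$.

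(2) The functors $[m]^*$, $[m]_*$ and translations of $C$ are exact for $\cA_C$, by the projection formula and independence of $\cO_C(1)$. Pull-back preserves $r$, and $d_{m^2w}([m]^*T)=m^2d_w(T)$. This gives $\leq$. Conversely, assume $r(B)>0$ and let $T$ be the last HN factor of $[m]^*B$. By adjunction there is a nonzero map $B\to[m]_*T$, with image $T_1$ say. Then $[m]^*T_1$ is a subobject of a sum of translates of $T$. It therefore has positive rank, and slope at most that of $T$.

(3) Choose $\theta'\in(\theta,\theta+\alpha/\pi)$ with $\cot\pi\theta'\in\QQ\cup\{\infty\}$. Let $B'\to B\to B''$ be the truncation of $B$ for the t-structure on $S\times C$ induced by $\cP_z(\theta',\theta'+1]$. For $l\gg0$, twisting by $\cO_C(l)$ and applying $p_*$ gives the HN truncation at $\theta'$ of an object of $\cA$. Hence $B',B''\in\cA_C$, and $\rho(B'')$ is zero or has argument at most $\pi(\theta'-\theta)<\alpha$. So $\rho(B'')=0$, and $B_c=B'_c\in\cP_z(>\theta')$ for almost all $c$. Now let $\theta'$ increase to $\theta+\alpha/\pi$.

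(4) The functor $H^1_\cA p_*$ is right exact on $\cA_C$. So if $p_*B\in\cA$, then $p_*T\in\cA$ for each quotient $T$, and $d_0(T)\geq0$.

Suppose next that $p_*B\notin\cP_z(\geq\theta)$. Then $p_*B$ maps nontrivially to $G[-1]$ for some $G\in\cA$. As $K_C$ is trivial, duality gives a nonzero map $B\to p^*G$, with image $T$ say. We may take $G$ semistable of phase less than $\theta+1$. For a nontrivial $P\in\operatorname{Pic}^0(C)$ we have
\[
H^0_\cA p_*(T\otimes P)\subset H^0_\cA p_*(G\boxtimes P)=0,
\]
so $d_0(T)\leq0$. If $r(T)>0$, this gives $\nu_0(B)\leq0$. If $r(T)=0$, the general fibre $T_c\subset G$ lies in $\cP_z(\theta+1)$ and hence vanishes. Then $T$ is supported on finitely many fibres, so $p_*(T\otimes P)$ is a nonzero object of $\cA$, contradicting the display.
\end{proof}

\subsection{Modifications along a fibre}
Given a chain $B_1\to\dots\to B_l$ in $\cA_C$, or in the category of coherent sheaves, and integers $e_1\leq\dots\leq e_l$, put
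\begin{equation}\label{zigzag}
B^e:=\operatorname{coker}\Big(\bigoplus_{j<l}B_j(-e_{j+1}c)\longrightarrow\bigoplus_{j\leq l}B_j(-e_jc)\Big).
\end{equation}
On the $j$-th summand the map is the difference of the natural maps to $B_j(-e_jc)$ and $B_{j+1}(-e_{j+1}c)$. Away from the fibre over $c$ we have $B^e=B_l$. If the chain consists of monomorphisms, then $B^e$ is an iterated push-out, and it has a filtration with factors $(B_j/B_{j-1})(-e_jc)$. For a chain in $\cA_C$, the sheaf $\cH^0(B^e)$ is the modification of the chain $\cH^0(B_j)$. For sheaves, the same definition makes sense with any effective Cartier divisor in place of the fibre.

\section{Numerical positivity}\label{numerical}

\noindent Let $Y$ be a projective scheme and $\zeta\in N^1(Y)_{\mathbb C}$ a class whose imaginary part is nef. For a real class $M$ and a subvariety $V$, put
\[
I(M;V)=I_\Theta(M;V)=\Im\left(e^{i\Theta}(M-\zeta)^{\dim V}\cdot V\right),
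\]
and extend this linearly to cycles.

\begin{definition}
The class $M$ is \emph{$\Theta$-nef for $\zeta$} if $I(M;V)\geq0$ for all subvarieties $V$. It is \emph{$\Theta$-ample} (resp.\ \emph{$\Theta$-positive}) if it is the sum of a $\Theta$-nef class and an ample (resp.\ nef and big) class. A coherent sheaf $\cF$ is $\Theta$-nef if $\cO(1)$ is $\Theta$-nef on $\PP(\cF)$.
\end{definition}

Being $\Theta$-nef is a closed condition. It is preserved by pull-back, by passing to quotient sheaves, and by rescaling $(M,\zeta)$, and it descends along surjective morphisms. If $M$ is $\Theta$-nef and $\kappa$ is nef, the binomial expansion gives
\begin{equation}\label{margin}
I(M+\kappa;V)\geq\sin\Theta\cdot(\kappa^{\dim V}\cdot V).
\end{equation}
For $\kappa$ ample, a product of $\dim V$ classes taken from a bounded set has degree on $V$ at most a constant times $\kappa^{\dim V}\cdot V$ in absolute value. Hence \emph{being $\Theta$-ample is an open condition on $(M,\zeta,\Theta)$}.

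The one analytic input is the solution of the twisted dHYM equation, with positive twisting function. The uniform hypothesis of \cite{Chen} holds here by \eqref{margin}.

\begin{theorem}[{\cite[Proposition 5.2]{Chen}, \cite{Bal}}]\label{twisted}
Let $Y$ be a projective manifold, $\omega$ a K\"ahler form in $\Im\zeta$, and $M$ a $\Theta$-ample class. Then $M-\Re\zeta$ contains a smooth form whose eigenvalues with respect to $\omega$ satisfy $\sum\arccot\lambda_j<\Theta$ everywhere.
\end{theorem}

\begin{lemma}\label{convex}
The following hold for fixed $\Theta$ and $\zeta$.
\begin{enumerate}
\item The $\Theta$-nef classes form a convex set.
\item Let $Y$ be a variety and let $M-M'$ be the class of an effective divisor. If $M'$ is $\Theta$-nef, and $M$ is $\Theta$-nef on all proper subvarieties, then $I(M;Y)\geq I(M';Y)$.
\item If $\cF_1\to\cF\to\cF_2\to0$ is exact and $\cF_1,\cF_2$ are $\Theta$-nef, then so is $\cF$.
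\item The maximum of finitely many $\Theta$-nef $\QQ$-divisors is $\Theta$-nef.
\end{enumerate}
\end{lemma}

\noindent In (4), and below, the maximum of divisors $M_j$ is taken coefficientwise on a birational model on which $\sum_j\cO(kM_j)$ is invertible for some divisible $k$.

\begin{proof}
(1) By resolving a given subvariety, it suffices to prove the inequality for $V=Y$ smooth. Let $M_0,M_1$ be $\Theta$-nef and $\kappa$ ample. For $0<\varepsilon\ll t$, the classes $M_j+t\kappa$ are $\Theta$-ample for $\zeta+i\varepsilon\kappa$. Apply Theorem \ref{twisted} to both, with the same K\"ahler form. The set of Hermitian matrices with $\sum\arccot\lambda_j<\Theta$ is convex \cite[Proposition 2.2]{CLT}, and the integrand of $I$ is positive on it. Integrate a convex combination of the two forms, and let $\varepsilon,t\to0$.

(2) Put $M_s=(1-s)M'+sM$ and $\Gamma=M-M'$. Then
\[
I(M;Y)-I(M';Y)=(\dim Y)\int_0^1I(M_s;\Gamma)\,ds,
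\]
which is nonnegative by (1) applied to the components of $\Gamma$.

(3) We show $I(\cO(1);V)\geq0$ by induction on the dimension of $V\subset\PP(\cF)$. If $\cF_1\to\cO_V(1)$ is zero, then $V\subset\PP(\cF_2)$. Otherwise, on a blow-up of $V$ its image is $\cO(1)(-\Gamma)$ with $\Gamma$ effective. This line bundle is $\Theta$-nef, and (2) applies.

(4) If $M$ is the maximum, then $\cO(kM)$ is a quotient of $\bigoplus_j\cO(kM_j)$. Apply (3).
\end{proof}

For $u\in\mathbb R$, write $M\boxtimes u=M+u[\mathrm{pt}]$ on $Y\times\PP^1$.

\begin{lemma}\label{P1}
Let $t>0$ and $\alpha=\arccot(u/t)<\Theta$. Then $M\boxtimes u$ is $\Theta$-nef for $\zeta+it[\mathrm{pt}]$ if and only if $M$ is both $\Theta$-nef and $(\Theta-\alpha)$-nef for $\zeta$.
\end{lemma}

\begin{proof}
Degenerating under the torus of $\PP^1$ shows that every subvariety is equivalent to an effective sum of cycles $V\times\{\mathrm{pt}\}$ and $V\times\PP^1$. Since $u-it=|u-it|e^{-i\alpha}$, we have
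\[
I_\Theta(M\boxtimes u;V\times\PP^1)=(\dim V+1)\,|u-it|\,I_{\Theta-\alpha}(M;V).\qedhere
\]
\end{proof}

On $S\times C$ we write
\[
\zeta_S=z\sum_{j<n}D_j,\qquad\zeta_w=\zeta_S+wD.
\]
The next lemma trades area of $C$ for a modification.

\begin{lemma}\label{bubble}
Let $\cF_1\to\dots\to\cF_l$ be a chain of sheaves on $S\times C$, let $e_1\leq\dots\leq e_l$, and let $0<t\leq\Im w$. Suppose that $\cF^e$ is $\Theta$-nef for $\zeta_{w-it}$, and that each $\cF_j|_c\boxtimes\cO(e_j)$ is $\Theta$-nef for $\zeta_S+it[\mathrm{pt}]$ on $S\times\PP^1$. Then $\cF_l$ is $\Theta$-nef for $\zeta_w$.
\end{lemma}

\begin{proof}
Let $\mathcal C$ be the blow-up of $C\times\mathbb A^1$ at $(c,0)$. Its central fibre is $C\cup R$, with $R\cong\PP^1$ and $R^2=-1$. On $S\times\mathcal C$ consider the class $\zeta_w-itR$. Let $\mathfrak F$ be the modification \eqref{zigzag} of the pulled-back chain along $S\times R$.

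Over $\mathbb A^1\setminus\{0\}$ these data are the constant family $(\cF_l,\zeta_w)$. On $S\times C$ in the central fibre they restrict to $(\cF^e,\zeta_{w-it})$. On $S\times R$ the class restricts to $\zeta_S+it[\mathrm{pt}]$, and $\mathfrak F$ restricts to a quotient of $\bigoplus_j\cF_j|_c\boxtimes\cO(e_j)$. So $\mathfrak F$ is $\Theta$-nef on the central fibre.

Given $V\subset\PP(\cF_l)$, the closure of $V\times(\mathbb A^1\setminus\{0\})$ in $\PP(\mathfrak F)$ is flat over $\mathbb A^1$. Thus $I(\cO(1);V)$ equals the value of $I$ on an effective cycle of the central fibre, which is nonnegative.
\end{proof}

\section{Positivity of semistable objects}\label{positivity}

\begin{theorem}\label{G}
Let $z\in\ZZ[i]$ with $\Im z>0$, and let $F\in\cP_z(\geq\theta)$ on $C^n$. Then $\cH^0(F)$ is $\Theta$-nef for $z\sum D_j$.
\end{theorem}

We argue by induction on $n$, the case $n=0$ being clear. For the rest of the section we assume the theorem on $S$, for all angles. By closedness it is enough to treat $F\in\cP_z(>\theta)$ with $\cot\Theta\in\QQ$, so we are in the setting of Section \ref{product}.

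We start with the case where $C$ has area zero.

\begin{lemma}\label{endpoint}
If $A\in\cA_C$, $b\in\mathbb R$ and $\nu_b(A)\geq0$, then $\cH^0(A)$ is $\Theta$-nef for $\zeta_{b-2}$.
\end{lemma}

\begin{proof}
Choose an integer $e$ with $b-2\leq e<b-1$, and let $A'$ be the twist of $A$ by a line bundle of degree $-e$ on $C$. By Lemma \ref{slopes}(4), both $p_*A'$ and $p_*(A'(-c))$ lie in $\cP_z(\geq\theta)$, for every $c$. In particular they lie in degrees $\leq0$. The triangle
\[
p_*(A'(-c))\to p_*A'\to A'_c
\]
then shows that $p^*\cH^0(p_*A')\to\cH^0(A')$ is surjective on every fibre, and hence surjective. The source is $\Theta$-nef for $\zeta_S$ by induction. So $\cH^0(A)$ is $\Theta$-nef for $\zeta_e$, and therefore for $\zeta_{b-2}$.
\end{proof}

Now let $A\in\cA_C$ be nonzero, with no nonzero subobject of rank zero. Let
\[
0=A_0\subset A_1\subset\dots\subset A_l=A
\]
be its HN filtration for the slope $-\Re\rho/r$. The factors $G_j=A_j/A_{j-1}$ have no nonzero subobjects of rank zero, and the angles $\alpha_j=\arg\rho(G_j)$ satisfy $\pi>\alpha_1>\dots>\alpha_l>0$. For $t\geq0$ put
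\begin{equation}\label{weights}
e_j(t)=\lfloor t\cot\alpha_j\rfloor+1,\qquad A^t:=A^{e(t)},
\end{equation}
where the modification is taken at a very general point $c$.

\begin{proposition}\label{flow}
Let $w\in\QQ(i)$ with $\Im w>0$, and suppose that $\nu_w(A)\geq0$.
\begin{enumerate}
\item For all $t>0$ and very general $c'\in C$, the sheaf $\cH^0(A_j)|_{c'}\boxtimes\cO(e_j(t))$ is $\Theta$-nef for $\zeta_S+it[\mathrm{pt}]$. If it is nonzero, then $\arccot(e_j(t)/t)<\Theta$.
\item There is a rational $t\in(0,\Im w]$ with $\nu_{w-it-4}(A^t)\geq0$ such that either $t=\Im w$, or $A^t$ is an extension of two objects of smaller rank, each with $\nu_{w-it-4}\geq0$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) By Lemma \ref{slopes}(3), the fibre of $A_j$ at $c'$ lies in $\cP_z(\geq\theta+\alpha_j/\pi)$. If its $\cH^0$ is nonzero, this forces $\theta+\alpha_j/\pi\leq1$, that is $\alpha_j\leq\Theta$. Now $\alpha:=\arccot(e_j(t)/t)<\alpha_j$. By induction $\cH^0(A_j)|_{c'}$ is both $\Theta$-nef and $(\Theta-\alpha)$-nef, and Lemma \ref{P1} applies.

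(2) Put $a=\Im w$, and let $\psi(t)=\nu_{w-it}(A^t)$ for $t\in[0,a]$. We first show that the jumps of $\psi$ are bounded.

If $|e_j-e'_j|\leq1$ for all $j$, there is a map $A^e(-c)\to A^{e'}$ which is an isomorphism away from $c$. By Lemma \ref{slopes}(1) and symmetry, the values of $\nu$ on $A^e$ and $A^{e'}$ differ by at most $1$. For a fixed object $B$, the function $t\mapsto\nu_{w-it}(B)$ is an infimum of affine functions, and it is finite for rational $t<a$. Hence it is continuous for $t<a$ and upper semicontinuous at $a$. It follows that
\[
\limsup_{t\to t_0}\psi(t)\leq\psi(t_0)+1\quad(t_0\leq a),\qquad
\liminf_{t\to t_0}\psi(t)\geq\psi(t_0)-1\quad(t_0<a).
\]

Since $A^0=A(-c)$, we have $\psi(0)\geq-1$. Let $t_0=\sup\{t:\psi(t)\geq-1\}$, so that $\psi(t_0)\geq-2$. If $t_0=a$ we take $t=a$. Otherwise we choose a rational $t<a$ slightly larger than $t_0$, so that $-4<\psi(t)<-1$.

In the latter case, $\Re\rho(G_j)=r(G_j)\cot\alpha_j$ gives
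\[
d_{w-it}(A^t)=d_w(A)+\sum_j\big(t\cot\alpha_j-e_j(t)\big)r(G_j)\geq-r(A).
\]
So $A^t$ has slope at least $-1$, and is not semistable. Let $T$ be its last HN factor, and $B\neq0$ the kernel of $A^t\to T$. Both have $\nu_{w-it}\geq\psi(t)>-4$, and $r(T)>0$. Finally $r(B)>0$, because $A^t$ is an iterated extension of twists of the $G_j$.
\end{proof}

\begin{proposition}\label{Gw}
Let $w\in\QQ(i)$ with $\Im w>0$. If $A\in\cA_C$ and $\nu_w(A)\geq0$, then $\cH^0(A)$ is $\Theta$-nef for $\zeta_w$.
\end{proposition}

\begin{proof}
We use induction on $r(A)$, for all $w$ at once. If $r(A)=0$, the general fibre of $A$ lies in $\cP_z(\theta+1)$, so $\cH^0(A)$ is supported on finitely many fibres. On each of them it restricts to $\cH^0(A_c)$, which is $\Theta$-nef by the theorem on $S$.

Suppose $r(A)>0$. By Lemma \ref{convex}(3), we may divide $A$ by its largest subobject of rank zero. Take $t$ as in Proposition \ref{flow}(2). Then $\cH^0(A^t)$ is $\Theta$-nef for $\zeta_{w-it-6}$. Indeed, this is Lemma \ref{endpoint} if $t=\Im w$, and otherwise it follows from the induction on the rank and Lemma \ref{convex}(3). By Proposition \ref{flow}(1) and Lemma \ref{bubble}, $\cH^0(A)$ is $\Theta$-nef for $\zeta_{w-6}$.

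This conclusion holds for all objects of the same rank and all $w$. By Lemma \ref{slopes}(2), we may apply it to $[m]^*A$ and $m^2w$. Since $[m]^*\zeta_{w-6/m^2}=\zeta_{m^2w-6}$, we find that $\cH^0(A)$ is $\Theta$-nef for $\zeta_{w-6/m^2}$. Now let $m\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{G}]
If $F\in\cP_z(>\theta)$, then by \eqref{tilt} the object $A=H^0_{\cA_C}F$ has $\nu_z(A)>0$ and $\cH^0(A)=\cH^0(F)$. Apply Proposition \ref{Gw} with $w=z$.
\end{proof}

\section{The vanishing theorem}\label{vanishing}

\noindent Let $g:Y\to C^n$ be a morphism from a projective manifold, and let $M$ be a $\QQ$-divisor on $Y$. After replacing $Y$ by a log resolution of $M$, put
\[
\cK(M):=Rg_*\cO_Y(K_Y+\lceil M\rceil).
\]
By local vanishing, this is independent of the resolution \cite[Sections 9.2, 9.4]{Laz}. Classes on $C^n$ are pulled back to $Y$ without change of notation.

\begin{theorem}\label{K}
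Let $z\in\ZZ[i]$ with $\Im z>0$. If $M$ is $\Theta$-positive for $z\sum D_j$, then $\cK(M)\in\cP_z(>\theta)$.
\end{theorem}

\subsection{Reductions}
Let $M$ be $\Theta$-positive. Testing on curves shows that $M$ is relatively nef and big for $g$, so $\cK(M)$ is a sheaf by the Kawamata--Viehweg theorem. This settles the case $n=0$. We assume Theorem \ref{K} on $S$, for all $z$ and all angles.

By Kodaira's lemma, on some log resolution there is an effective divisor $\Gamma$ such that $M-\varepsilon\Gamma$ is $\Theta$-ample for all small $\varepsilon>0$. This perturbation does not change $\lceil M\rceil$. We may therefore take $M$ to be $\Theta$-ample whenever convenient. In particular, by openness, we may assume that $\cot\Theta\in\QQ$.

If $M+lD$ is $\Theta$-positive for $\zeta_S$ for all $l\gg0$, then
\begin{equation}\label{inheart}
\cK(M)\in\cA_C.
\end{equation}
Indeed, the direct image under $p$ of its twist by $\cO_C(l)$ is then a sheaf in $\cP_z(>\theta)$, and so lies in $\cA$. The hypothesis holds if $M$ is $\Theta$-ample for some $\zeta_w$ with $\Im w\geq0$. To see this, note that $D^2=0$ gives
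\[
I^{\zeta_S}_\Theta(M+lD;V)=I^{\zeta_w}_\Theta(M;V)+(\dim V)\,|l+w|\,I^{\zeta_w}_{\Theta+\arg(l+w)}(M;D\cdot V),
\]
where the superscript records the class used. For $l\gg0$ the last term is nonnegative by openness. We apply this to $M$ minus a small ample class.

By \eqref{tilt}, Theorem \ref{K} now follows from the next statement.

\begin{proposition}\label{Kw}
Let $w\in\QQ(i)$ with $\Im w>0$. If $M$ is $\Theta$-positive for $\zeta_w$, then $\nu_w(\cK(M))>0$.
\end{proposition}

By openness it suffices to prove $\nu_w\geq0$. If $Y$ does not dominate $C$, then $\cK(M)$ has rank zero and there is nothing to prove. We assume from now on that $Y$ dominates $C$, and that the proposition holds in dimension less than $\dim Y$, for all $w$.

\begin{lemma}\label{raise}
If $M_0\leq M_1$ are $\Theta$-positive for $\zeta_w$, then
\[
\nu_w(\cK(M_1))\geq\min\{\nu_w(\cK(M_0)),0\}.
\]
\end{lemma}

\begin{proof}
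Perturbing first $M_0$, and then both divisors by a much smaller amount, we may assume that both are $\Theta$-ample and supported on a simple normal crossing divisor. Then $M_s=(1-s)M_0+sM_1$ is $\Theta$-ample by Lemma \ref{convex}(1).

As $s$ increases, $\lceil M_s\rceil$ jumps finitely many times, at rational values of $s$. At a jump it increases by prime divisors $\Gamma_1,\dots,\Gamma_q$ along which $M_s$ has integer coefficients. Adding these one at a time produces the quotients
\[
\cO_{\Gamma_j}\big(K_{\Gamma_j}+(\lceil M_s\rceil+\Gamma_1+\dots+\Gamma_{j-1})|_{\Gamma_j}\big).
\]
Each has the form $\cO(K_{\Gamma_j}+\lceil M'\rceil)$, with $M'\sim_\QQ(M_s+\varepsilon\Gamma_1+\dots+\varepsilon\Gamma_{j-1})|_{\Gamma_j}$. This class is $\Theta$-ample for small $\varepsilon$. By induction on the dimension, $\cK(M_1)$ is an iterated extension of $\cK(M_0)$ and of objects of $\cA_C$ with $\nu_w>0$.
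\end{proof}

\subsection{Descent from large multiples}
We shall obtain the inequality for $\cK(M)$ from one subobject of a large multiple of $M$. For $k\geq1$, let $\cA^k_C$ be the heart of Section \ref{product} with $z$ replaced by $kz$. For objects of $\cA_C^k$, the rank and slopes are always those of that heart.

\begin{definition}
The divisor $M$ \emph{dominates} $A\in\cA_C^k$ \emph{at $w$} if $\nu_{kw}(A)\geq0$ and there is a nonzero map $g^*\cH^0(A)\to\cL$, where $\cL$ is a line bundle on $Y$ such that $M-\cL/k$ is nef and big.
\end{definition}

\begin{lemma}\label{exists}
If $M$ is $\Theta$-ample for $\zeta_w$, then it dominates some $A$ at $w$.
\end{lemma}

\begin{proof}
Choose a small ample $\QQ$-divisor $\kappa$ such that $M-\kappa$ is still $\Theta$-ample. For $k$ large and divisible, put $\cL=K_Y+k(M-\kappa)$. Then $M-\cL/k$ is ample, and $g_*\cL=Rg_*\cL\in\cA^k_C$ by \eqref{inheart}. By Riemann--Roch and \eqref{margin},
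\[
d_{kw}(g_*\cL)=\frac{k^{\dim Y}}{(\dim Y)!}\,I(M-\kappa;Y)+O(k^{\dim Y-1})>0.
\]
Hence the first HN factor $A$ of $g_*\cL$ has $\nu_{kw}(A)\geq0$. The inclusion $A\to g_*\cL$ factors through $\cH^0(A)$, and by adjunction it gives the required map.
\end{proof}

The proof of Proposition \ref{Kw} is completed by the following.

\begin{proposition}\label{descent}
If $M$ is $\Theta$-positive for $\zeta_w$ and dominates some $A\in\cA_C^k$ at $w$, then $\nu_w(\cK(M))\geq0$.
\end{proposition}

\begin{proof}
We fix $k$ and use induction on $r(A)$, for all $w$, and all $Y$ of the given dimension. It suffices to prove
\begin{equation}\label{eight}
\nu_w(\cK(M))\geq-8.
\end{equation}
Indeed, the hypotheses are preserved on each component of the \'etale base change of $Y$ by $[m]$, with $A$ and $w$ replaced by $[m]^*A$ and $m^2w$. So \eqref{eight} and Lemma \ref{slopes}(2) give $\nu_w(\cK(M))\geq-8/m^2$ for all $m$.

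\smallskip\noindent\emph{Step 1: the filtration.}
An object of rank zero has $\cH^0$ supported on finitely many fibres, so it maps to zero in $\cL$. Thus $r(A)>0$, and we may assume that $A$ has no nonzero subobjects of rank zero. Let $A_j$ be the filtration of Section \ref{positivity}. After blowing up $Y$, the image of $g^*\cH^0(A_j)$ in $\cL$ is zero for $j<j_0$, and is $\cL(-\Gamma_j)$ for $j\geq j_0$, where $\Gamma_{j_0}\geq\dots\geq\Gamma_l\geq0$. From now on $j\geq j_0$.

By Proposition \ref{Gw}, $M-\Gamma_l/k$ is $\Theta$-positive for $\zeta_w$. By Lemma \ref{raise}, we may replace $(M,\cL)$ by $(M-\Gamma_l/k,\cL(-\Gamma_l))$, and so assume that $\Gamma_l=0$. Put
\[
\Lambda=M-\cL/k,\qquad M_j=M-\Gamma_j/k.
\]

Given weights $e=e(t)$ as in \eqref{weights}, put $u_j=e_j/k$. For each integer $u$ with $\lceil u_{j_0}\rceil\leq u\leq\lceil u_l\rceil$ define
\[
M^u=\max\Big\{\sum_j\lambda_jM_j\ :\ \lambda_j\geq0,\ \sum_j\lambda_j=1,\ \sum_j\lambda_ju_j\leq u\Big\}.
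\]
This is a maximum over the finitely many vertices of a rational polytope. The $M^u$ increase with $u$, and the last one is $M$.

Only finitely many vectors $e(t)$ occur for $0\leq t\leq k\Im w$. We may therefore blow up so that, for all of them, the $M_j$ and $M^u$ are supported on one simple normal crossing divisor of $Y$. Then we choose $c$ very general, so that the fibre $Y_c$ is smooth and transverse to this divisor. Finally we choose $t$ by applying Proposition \ref{flow}(2) to $A$ and $kw$, and we put $\tau=t/k$.

\smallskip\noindent\emph{Step 2: the objects $F_u=\cK(M^u)$.}
By Lemmas \ref{slopes}(4) and \ref{endpoint}, the class $M_j-\Lambda+qD$ is $\Theta$-nef for $\zeta_S$ when $q\gg0$. By Lemma \ref{convex}(1) and (4), the same is true of $M^u-\Lambda+qD$. So $F_u\in\cA_C$ by \eqref{inheart}.

Let $c'$ be very general. By Proposition \ref{flow}(1), each $(M_j-\Lambda)|_{Y_{c'}}\boxtimes u_j$ is $\Theta$-nef for $\zeta_S+i\tau[\mathrm{pt}]$. Take convex combinations, add nonnegative multiples of $[\mathrm{pt}]$, and take maxima. This shows that $(M^u-\Lambda)|_{Y_{c'}}\boxtimes u$ is $\Theta$-nef as well. Moreover
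\[
\beta_u:=\arccot(u/\tau)\leq\arccot(u_{j_0}/\tau)<\Theta.
\]
By Lemma \ref{P1}, $M^u|_{Y_{c'}}$ is $(\Theta-\beta_u)$-positive for $\zeta_S$. Theorem \ref{K} on $S$ and generic base change give $(F_u)_{c'}\in\cP_z(>\theta+\beta_u/\pi)$.

If $G$ is a quotient of $F_u$ in $\cA_C$, then $G_{c'}$ is a quotient of $(F_u)_{c'}$ in $\cA$. Hence
\begin{equation}\label{fibreineq}
\tau\Re\rho(G)\leq u\,r(G).
\end{equation}

\smallskip\noindent\emph{Step 3: the modified divisor.}
On a further blow-up $\mu:Y'\to Y$, put $M'=\max_j(M_j-u_jY_c)$. By \eqref{zigzag}, $\cH^0(A^t)$ surjects onto a line bundle $\cL'$ on $Y'$ with $M'-\cL'/k=\mu^*\Lambda$. Let $w'=w-i\tau-6$. By Proposition \ref{Gw}, or by Lemma \ref{endpoint} if $\tau=\Im w$, the divisor $M'$ is $\Theta$-positive for $\zeta_{w'}$. In particular $\cK(M')\in\cA_C$. We claim that
\begin{equation}\label{seven}
\nu_{w-i\tau}(\cK(M'))\geq-7.
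\end{equation}

Suppose first that $\tau<\Im w$. Then $A^t$ is an extension of two objects of smaller rank with $\nu_{kw'}\geq0$. Either the subobject maps nontrivially to $\cL'$, or the map factors through the quotient. So $M'$ dominates one of them at $w'$, and $\nu_{w'}(\cK(M'))\geq0$ by induction on the rank.

Suppose next that $\tau=\Im w$, so that $w'$ is real. Put $q=\lfloor w'\rfloor$. Then $M'-qY_c$ is $\Theta$-positive for $\zeta_S$. By Theorem \ref{K} on $S$, the direct image $p_*(\cK(M')(-qc))$ lies in $\cA$. So $\nu_q(\cK(M'))\geq0$ by Lemma \ref{slopes}(4). This proves \eqref{seven} in both cases.

\smallskip\noindent\emph{Step 4: comparison.}
The summation formula for multiplier ideals \cite{Mus,JM} expresses the multiplier ideal of a sum of ideals as the sum of the mixed multiplier ideals of the summands. Here it reads
\[
\mu_*\cO(K_{Y'}+\lceil M'\rceil)=\sum_\lambda\cO\Big(K_Y+\Big\lceil\sum_j\lambda_j(M_j-u_jY_c)\Big\rceil\Big),
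\]
where $\lambda$ runs over the simplex. Taking $u=\lceil\sum\lambda_ju_j\rceil$ in each term, we see that this sheaf is contained in
\[
\sum_u\cO\big(K_Y+\lceil M^u\rceil-(u-1)Y_c\big).
\]
By transversality of $Y_c$, the last sum is the modification \eqref{zigzag} of the chain $\cO(K_Y+\lceil M^u\rceil)$ with weights $u-1$, and the map in \eqref{zigzag} is injective. Apply $Rg_*$ and then $H^0_{\cA_C}$. We obtain a map from $\cK(M')$ to the modification of the chain $F_u$ in $\cA_C$, with the same weights. It is an isomorphism away from $c$.

Now let $T$ be a quotient of $\cK(M)$ with $r(T)>0$. Let $T_u\subset T$ be the image of $F_u$, and let $T'$ be the modification of the chain $T_u$ with weights $u-1$. The induced map $\cK(M')\to T'$ is surjective away from $c$. By \eqref{seven} and Lemma \ref{slopes}(1),
\[
d_{w-i\tau}(T')\geq-7\,r(T).
\]
On the other hand, $T'$ has a filtration with factors $G^u(-(u-1)c)$, where $G^u=T_u/T_{u-1}$ is a quotient of $F_u$. Using \eqref{fibreineq} we obtain
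\[
d_{w-i\tau}(T')=d_w(T)+\sum_u\big(\tau\Re\rho(G^u)-(u-1)r(G^u)\big)\leq d_w(T)+r(T).
\]
Hence $d_w(T)\geq-8\,r(T)$, which is \eqref{eight}.
\end{proof}

\section{Applications to projective manifolds and PDE}\label{applications}

\noindent We return to the notation of the introduction, and first transfer Theorem \ref{K} to projective space.

\begin{theorem}\label{general}
Let $f:Y\to\PP^N$ be a morphism from a projective manifold. Let $M$ be a $\QQ$-divisor with simple normal crossing fractional part, which is $\Theta$-positive for $zH$. Then
\[
f_*\cO_Y(K_Y+\lceil M\rceil)\otimes\cO(N+1)\in\cP_z(>\theta).
\]
\end{theorem}

\begin{proof}
Take $\pi$ as in (S2), and compose it with a general element of $\mathrm{PGL}_{N+1}$. By Kleiman's transversality theorem, $\tilde Y=Y\times_{\PP^N}C^N$ is smooth, and the preimage of the support of the fractional part of $M$ is reduced with simple normal crossings. Let $q:\tilde Y\to Y$ be the finite projection. Since $K_{C^N}$ is trivial,
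\[
K_{\tilde Y}=q^*\big(K_Y+(N+1)H\big).
\]
By flat base change, the pull-back under $\pi$ of the sheaf in question is the sum of the objects $\cK(q^*M)$ over the components of $\tilde Y$. Apply Theorem \ref{K}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
(1) Regard $F$ as an object on $\PP^N$. By (S2) and Theorem \ref{G}, the sheaf $\cH^0(\pi^*F)=\pi^*\cH^0(F)$ is $\Theta$-nef. This property descends along the surjection $\PP(\pi^*\cH^0F)\to\PP(\cH^0F)$.

(2) For rational $\varepsilon>0$, the bundle $L$ is $\Theta$-ample for $(z-\varepsilon)H$. Theorem \ref{general} gives $\phi^-_{z-\varepsilon}(L\otimes\cN)>\theta$. Let $\varepsilon\to0$.
\end{proof}

\subsection{Vector bundles}

\begin{proof}[Proof of Theorem \ref{bundles}]
Let $M=\cO_{\PP(E)}(1)$, and choose an integer $m$ such that $M+mH$ is ample. If $M$ is $\Theta$-nef for $zH$ and $t>0$, then $M+t(M+mH)$ is $\Theta$-ample for $zH$. Rescaling, we find that
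\begin{equation}\label{perturb}
M\text{ is $\Theta$-ample for }z_tH,\qquad z_t=\frac{z-tm}{1+t}.
\end{equation}

(1) For small rational $t>0$, continuity gives $\phi^-_{(1+t)z+tm}(E)>\theta$. By Theorem \ref{main}(1) and \eqref{perturb}, $M$ is $\Theta$-ample for $zH$.

Let $\kappa$ be a K\"ahler form on $\PP(E)$ in an ample class. By openness, $M$ remains $\Theta$-ample for $zH+\varepsilon(i-\cot\Theta)[\kappa]$ when $\varepsilon>0$ is small. Apply Theorem \ref{twisted} with $\omega=a\chi+\varepsilon\kappa$. We obtain $\Psi\in c_1(M)$ such that the eigenvalues $\mu_j$ of
\[
\tilde\Psi=\Psi-(b+a\cot\Theta)\chi
\]
with respect to $\omega$ satisfy $\sum\arccot(\mu_j+\cot\Theta)<\Theta$. Each $\mu_j$ is then positive. So $\tilde\Psi>0$, and $\Psi$ is positive along the fibres.

Now restrict $\tilde\Psi$ to the $\Psi$-orthogonal complement of the vertical tangent space, and replace $\omega$ by $a\chi\leq\omega$. By the min-max principle, the $j$-th smallest eigenvalue can only increase under these operations. Hence $Q(\Psi_{\mathrm{hor}})<\Theta$.

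(2) The direct image of $K_{\PP(E)}+(k+r)M$ on $X$ is $\Sym^kE\otimes\det E\otimes K_X$. If $E$ is $\Theta$-nef, apply Theorem \ref{general} to $(k+r)M$ at $(k+r)z_t$, using \eqref{perturb}, and let $t\to0$. Conversely, the stated inequalities and Theorem \ref{main}(1) show that $(kM+\det E+\cN)/(k+r)$ is $\Theta$-nef for $zH$ on $\PP(E)$. Let $k\to\infty$. The last assertion follows from Theorem \ref{main}(1).
\end{proof}

\subsection{Thresholds}

\begin{proof}[Proof of Corollary \ref{walls}]
(1) The first implication is Theorem \ref{main}(1). The bundle $N^\vee_{X/\PP^N}(\delta)$ is globally generated, so its determinant $c_0H-\cN$ is nef. Hence if $L$ is $\Theta$-nef, so is $L(c_0)\otimes\cN^{-1}$. Theorem \ref{main}(2) then gives $\phi^-_{z-c_0}(L)=\phi_z^-(L(c_0))\geq\theta$.

(2) If \eqref{dHYM} is solvable, then $L$ is $\Theta$-nef and $I(L;X)=0$. The second inequality is therefore Theorem \ref{main}(2).

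Suppose that the first HN factor $A$ of $L$ on $\PP^N$ has phase greater than $\theta$. By continuity, $A\in\cP_{z+\varepsilon}(>\theta)$ for some rational $\varepsilon>0$. The map $A\to L$ factors through $\cH^0(A)$. On a blow-up of $X$ its image is a line bundle $M=L(-\Gamma)$, with $\Gamma$ effective. By Theorem \ref{main}(1) on $\PP^N$, the class $M-\varepsilon H$ is $\Theta$-nef for $zH$. Lemma \ref{convex}(2) and \eqref{margin} now give
\[
0=I(L;X)\geq I(M;X)\geq\varepsilon^nH^n\sin\Theta>0,
\]
a contradiction.
\end{proof}

\subsection{The J-equation}

\begin{proof}[Proof of Theorem \ref{J}]
Put $\Theta=a\gamma/k$, with $\gamma$ in a compact interval of $(0,\infty)$, and fix a divisor class $\xi$. Since $L$ is ample, every subvariety $V$ of dimension $d\geq1$ satisfies
\[
I_\Theta(kL+\xi;V)=\Theta k^d(L^d\cdot V)\left(1-\frac{\mu(V)}{\gamma}+O(k^{-1})\right),
\]
with an error term independent of $V$ and $\gamma$. Hence there is a constant $c_1$ with the following two properties, for all large $k$. If $\gamma=\mu^{\max}+c_1/k$, then $L^k\otimes\cN^{-1}$ is $\Theta$-nef at $z$. If $\gamma=\mu^{\max}-c_1/k$, then $L^k$ is not $\Theta$-nef at $z$. The two parts of Theorem \ref{main} give
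\[
\phi^-_z(L^k)=1-\frac{a\,\mu^{\max}}{\pi k}+O(k^{-2}).
\]
By Riemann--Roch, the central charge of $L^k$ is a positive multiple of
\[
-\int_Xe^{kL-zH}\operatorname{td}(N_{X/\PP^N})^{-1}.
\]
Therefore $\phi_z(L^k)=1-a\mu(X)/(\pi k)+O(k^{-2})$, and the formula follows. If $L^k$ is semistable and $k$ is large, these two phases coincide, which proves the last assertion.
\end{proof}

\end{document}
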